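\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\B{\mathscr B}
\def\d{\mathrm{d}}
\def\dom{\mathcal D}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\mathop{\mathrm{e}}\nolimits}
\DeclareMathOperator*{\slim}{s\hspace{0.1pt}-\hspace{0.1pt}lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Decay estimates for nets of unitary operators\\from the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Richard and Tiedra de Aldecoa on the
polynomial decay of matrix coefficients of unitary operators. The Leibniz rule shows
that certain vector spaces of rescaled matrix coefficients are nested, and the largest
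of them consists of bounded functions. No invariance of domains and no intermediate
estimate is needed. The same argument improves the rate from $O$ to $o$, and covers
two situations outside the hypotheses of the theorem.
\end{abstract}

\tableofcontents

%--------------------------------------------------------------------------------------
\section{Introduction and main results}\label{sec_intro}
%--------------------------------------------------------------------------------------

Commutators with an auxiliary self-adjoint operator $A$ were used in
\cite{Tie17,RT19} to prove strong mixing for families $(U_j)$ of unitary operators in
a Hilbert space $\H$. If $\ell_j\to\infty$ and if the operators
$D_j:=\tfrac1{\ell_j}[A,U_j]U_j^{-1}$ have a strong limit $D$, then
$\langle\varphi,U_j\psi\rangle$ tends to zero whenever $\varphi$ is orthogonal to
$\ker(D)$. Richard and Tiedra de Aldecoa made this criterion quantitative in
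\cite[Thm.~2.1]{RT23}. Their theorem contains two first-order estimates, and an
estimate of arbitrary order
\begin{equation}\label{eq_goal}
|\langle\varphi,U_j\psi\rangle|\le c_{\varphi,\psi}\,\ell_j^{-n},
\quad\varphi\in D^n\dom(A^n),~\psi\in\dom(A^n),
\end{equation}
valid when $D_j=D$ and $[A,D]=DB=BD$ for some $B\in C^{n-1}(A)$.

Several earlier works are related to this result. The closest is that of Georgescu,
Larenas and Soffer \cite{GLS16} on evolution groups $\e^{itH}$ for which $[H,iA]$
commutes with $H$. They obtain a first-order estimate \cite[Prop.~4.1]{GLS16}, point
out the analogy with integration by parts in oscillatory integrals
\cite[Rem.~4.2]{GLS16}, and reach higher orders by means of trace class operators when
$[H,iA]$ is boundedly invertible \cite[Thm.~6.1]{GLS16}. Another route to decay goes
through positive commutators and the smoothness of the resolvent, see \cite{JMP84},
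and \cite{Kru26} for recent resolvent estimates in the unitary case.

The only proof of \eqref{eq_goal} known to us is the original one, which is an
induction on $n$. One writes $\varphi=D\widetilde\varphi$, integrates by parts, and
estimates the two resulting terms separately. Most of the work goes into showing that
$A\widetilde\varphi$ is defined and belongs to $D^{n-1}\dom(A^{n-1})$. This relies on
the invariance of $\dom(A)$ under $D$ and of $\dom(A^{n-1})$ under $B$.

We now describe our argument. We place an arbitrary bounded amplitude $C\in C^k(A)$ in
the matrix coefficient, and let $\E_k$ be the vector space spanned by the functions
$$
j\mapsto\ell_j^k\,\langle\chi,CD^kU_j\psi\rangle,\quad\chi,\psi\in\dom(A^k).
$$
The Leibniz rule gives $\E_{k+1}\subset\E_k$, and the elements of $\E_0$ are bounded.
This proves \eqref{eq_goal}. The operator $B$ is absorbed by the amplitude, so $A$ is
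only ever applied to vectors $A^p\chi$ and $A^q\psi$, and no domain has to be shown
invariant. There are also no constants to carry from one order to the next.

In Section \ref{sec_main}, we prove in this way the whole of \cite[Thm.~2.1]{RT23},
under its original hypotheses (Theorem \ref{thm_decay}). The simplification concerns
the estimate \eqref{eq_goal}. For the first-order estimates, our argument reduces to
that of \cite{RT19,RT23}. The integration by parts and the formula for $[A,D^k]$ are
also taken from \cite{RT23}, and the idea of working with a class of amplitudes stable
under differentiation comes from the method of non-stationary phase
\cite[Sec.~7.7]{Hor90}.

The rest of the paper is not needed for the proof, apart from Appendix \ref{sec_comm},
where we derive the rules on commutators that we use. In Section \ref{sec_refine}, we
show that the rate in \eqref{eq_goal} is in fact $o(\ell_j^{-n})$ (Proposition
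\ref{prop_o}), and we obtain decay estimates without the operator $B$ (Proposition
\ref{prop_noB}). Section \ref{sec_app} contains applications.

\bigskip
\noindent
{\bf Notations:} We write $\N^*:=\{1,2,\ldots\}$. The scalar product
$\langle\cdot,\cdot\rangle$ of the complex Hilbert space $\H$ is linear on the left,
$\B(\H)$ is the algebra of bounded operators on $\H$, and $\dom(A)$ is the domain of
$A$. The classes $C^k(A)$ are those of Appendix \ref{sec_comm}. In particular,
$C^0(A)=\B(\H)$ and $\dom(A^0)=\H$.

%--------------------------------------------------------------------------------------
\section{Decay estimates for nets of unitary operators}\label{sec_decay}
%--------------------------------------------------------------------------------------

%--------------------------------------------------------------------------------------
\subsection{General theorem}\label{sec_main}
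%--------------------------------------------------------------------------------------

Here is the theorem of Richard and Tiedra de Aldecoa. The operators $D_j$ and $D$ that
appear in it are bounded and self-adjoint (see Appendix \ref{sec_comm}).

\begin{Theorem}[Decay estimates]\label{thm_decay}
Consider a self-adjoint operator $A$ in $\H$, a net $(U_j)_{j\in J}$ of unitary
operators of class $C^1(A)$, and a net $(\ell_j)_{j\in J}$ in $[0,\infty)$ tending to
infinity. Put
$$
D_j:=\tfrac1{\ell_j}[A,U_j]U_j^{-1},\quad j\in J_+:=\{j\in J\mid\ell_j>0\},
$$
and suppose that $D:=\slim_jD_j$ exists. Then
\begin{enumerate}
\item[(a)] For all $\chi,\psi\in\dom(A)$ and $j\in J_+$,
$$
|\langle D\chi,U_j\psi\rangle|
\le\|(D-D_j)\chi\|\,\|\psi\|
+\tfrac1{\ell_j}\big(\|A\chi\|\,\|\psi\|+\|\chi\|\,\|A\psi\|\big).
$$
Moreover, $\langle\xi,U_j\zeta\rangle\to0$ whenever $\xi\in\ker(D)^\perp$ and
$\zeta\in\H$.
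\item[(b)] If $D_j=D$ on $J_+$, then
$$
\sup_{j\in J_+}\ell_j\,|\langle\varphi,U_j\psi\rangle|<\infty,
\quad\varphi\in D\dom(A),~\psi\in\dom(A).
$$
\item[(c)] Let $n\in\N^*$. If $D_j=D$ on $J_+$, and if $D\in C^1(A)$ with
$[A,D]=DB=BD$ for some $B\in C^{n-1}(A)$, then
$$
\sup_{j\in J_+}\ell_j^n\,|\langle\varphi,U_j\psi\rangle|<\infty,
\quad\varphi\in D^n\dom(A^n),~\psi\in\dom(A^n).
$$
\end{enumerate}
\end{Theorem}

\begin{proof}
For $S\in C^1(A)$, the Leibniz rule reads $\ell_jSD_jU_j=[A,SU_j]-[A,S]U_j$. Thus, for
$\chi,\psi\in\dom(A)$,
\begin{equation}\label{eq_parts}
\ell_j\langle\chi,SD_jU_j\psi\rangle
=\langle A\chi,SU_j\psi\rangle-\langle\chi,SU_jA\psi\rangle
-\langle\chi,[A,S]U_j\psi\rangle.
\end{equation}

(a)--(b) Write
$\langle D\chi,U_j\psi\rangle
=\langle(D-D_j)\chi,U_j\psi\rangle+\langle\chi,D_jU_j\psi\rangle$
and use \eqref{eq_parts} with $S=1$. This gives the inequality in (a), and hence (b).
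The right-hand side of this inequality tends to zero. The limit in (a) follows, because
$\|U_j\|\le1$ and $D\dom(A)\times\dom(A)$ is dense in $\ker(D)^\perp\times\H$.

(c) For $0\le k\le n$, let $\E_k$ be the linear span of the functions
\begin{equation}\label{eq_E}
J_+\ni j\mapsto\ell_j^k\,\langle\chi,CD^kU_j\psi\rangle,
\quad C\in C^k(A),~\chi,\psi\in\dom(A^k).
\end{equation}
If $k<n$ and $C\in C^{k+1}(A)$, then $S:=CD^k$ satisfies
$$
[A,S]=\big([A,C]+kCB\big)D^k\quad\hbox{with}\quad[A,C]+kCB\in C^k(A).
$$
So \eqref{eq_parts}, multiplied by $\ell_j^k$, expresses each generator of $\E_{k+1}$
as a combination of three generators of $\E_k$. Therefore
$\E_n\subset\dots\subset\E_0$. The functions in $\E_0$ are bounded, and the choice
$k=n$, $C=1$ in \eqref{eq_E} gives the claim for $\varphi=D^n\chi$.
\end{proof}

\begin{Remark}
The inclusion $\E_n\subset\E_0$ is an exact formula. Following the $n$ uses of
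\eqref{eq_parts}, one finds
$$
\ell_j^n\,\langle D^n\chi,U_j\psi\rangle
=\sum_{p+q\le n}\langle A^p\chi,C_{p,q}U_jA^q\psi\rangle,
\quad\chi,\psi\in\dom(A^n),
$$
where the $C_{p,q}$ are universal polynomials in $B$ and its first $n-1$ commutators
with $A$. In \eqref{eq_goal}, one can thus take
$c_{\varphi,\psi}=\sum_{p+q\le n}\|C_{p,q}\|\,\|A^p\chi\|\,\|A^q\psi\|$.
\end{Remark}

%--------------------------------------------------------------------------------------
\subsection{Refinements}\label{sec_refine}
%--------------------------------------------------------------------------------------

In this section, we keep the setting of Theorem \ref{thm_decay} and make other choices
of $S$ in \eqref{eq_parts}. Since the elements of $\E_0$ are sums of matrix
coefficients, one can expect the mixing property of point (a) to apply to them. This
leads to a better rate.

\begin{Proposition}[Improved rate]\label{prop_o}
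Under the hypotheses of Theorem \ref{thm_decay}(c), one has
$$
\lim_j\ell_j^n\,\langle\varphi,U_j\psi\rangle=0,
\quad\varphi\in D^n\dom(A^n),~\psi\in\dom(A^n).
$$
\end{Proposition}

\begin{proof}
For $\xi\in\ker(D)$, the function $v(t):=\e^{-itA}D\e^{itA}\xi$ satisfies $v(0)=0$ and
$iv'(t)=\e^{-itA}B\e^{itA}v(t)$. So $v=0$ by Gronwall's lemma, and $\ker(D)$ is
invariant under $\e^{itA}$ for all $t\in\R$. The orthogonal projection $P$ onto
$\ker(D)^\perp$ therefore commutes with $\e^{itA}$, that is, $P\in C^1(A)$ and
$[A,P]=0$.

Now take $S=CP$ with $C\in C^1(A)$ in \eqref{eq_parts}. As $SD=CD$ and
$[A,S]=[A,C]P$, each element of $\E_1$ is a finite sum of functions
$j\mapsto\langle P\eta,U_j\zeta\rangle$ with $\eta,\zeta\in\H$. These tend to zero by
Theorem \ref{thm_decay}(a), and $\E_n\subset\E_1$.
\end{proof}

The identity \eqref{eq_parts} does not involve $B$, and it remains useful when no such
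operator exists. Point (b) below is an analogue for nets of \cite[Thm.~6.1]{GLS16}, in
which $D$ is bounded but need not commute with $U_j$.

\begin{Proposition}[Decay estimates without $B$]\label{prop_noB}
Let $n\in\N^*$, and suppose that $D_j=D$ on $J_+$ and $D\in C^n(A)$. Then
$\sup_{j\in J_+}\ell_j^n\,|\langle\varphi,U_j\psi\rangle|<\infty$ for all
$\psi\in\dom(A^n)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $[A,D]$ commutes with $D$, and $\varphi\in D^{2n-1}\dom(A^n)$.
\item[(b)] $D$ has a bounded inverse, and $\varphi\in\dom(A^n)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We keep $\E_0$ and modify the spaces $\E_1,\dots,\E_n$. As before, it suffices to show
that $\E_{k+1}\subset\E_k$ for $0\le k<n$. Let $C\in C^{k+1}(A)$.

(a) Replace $D^k$ by $D^{2k-1}$ in \eqref{eq_E}, and use \eqref{eq_parts} with
$S=CD^{2k}$. For $k=0$, the inclusion is immediate. For $k\ge1$, it holds because
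$$
S=(CD)D^{2k-1}\quad\hbox{and}\quad[A,S]=\big([A,C]D+2kC[A,D]\big)D^{2k-1},
$$
with both operators in parentheses in $C^k(A)$.

(b) Delete $D^k$ in \eqref{eq_E}, and use \eqref{eq_parts} with
$S=CD^{-1}\in C^{k+1}(A)$.
\end{proof}

%--------------------------------------------------------------------------------------
\section{Applications}\label{sec_app}
%--------------------------------------------------------------------------------------

Proposition \ref{prop_o} requires no additional hypothesis. So each bound $O(t^{-n})$
deduced from Theorem \ref{thm_decay}(c) in \cite[Sec.~3]{RT23} is in fact $o(t^{-n})$.
This concerns, among others, the free Dirac operator, the Stark Hamiltonian and the
horocycle flow.

The following example shows that the exponent in Proposition \ref{prop_noB}(a) is
sharp. In $\H:=\mathrm L^2(\R/2\pi\Z,\d\theta)$, let $A:=-i\frac\d{\d\theta}$ and let
$H$ be multiplication by $\cos\theta$. Up to a Fourier transform, $2H$ is the
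adjacency matrix of $\Z$ and $A$ is the position operator. For $U_t:=\e^{-itH}$ and
$\ell_t:=t>0$, the operator $D_t=D$ is multiplication by $\sin\theta$. Proposition
\ref{prop_noB}(a) thus gives, for every $n\in\N^*$,
$$
\langle\varphi,\e^{-itH}\psi\rangle=O(t^{-n}),
\quad\varphi\in D^{2n-1}\dom(A^n),~\psi\in\dom(A^n).
$$
On the other hand, Poisson's integral for the Bessel function $\mathcal J_{n-1}$
\cite[Sec.~3.3]{Wat44} yields, with a constant $c_n>0$,
$$
\langle D^{2n-2}1,\e^{-itH}1\rangle
=\int_0^{2\pi}\d\theta\,(\sin\theta)^{2n-2}\e^{it\cos\theta}
=c_n\,t^{1-n}\mathcal J_{n-1}(t).
$$
This is not $O(t^{-n})$, since
$\limsup_{t\to\infty}t^{1/2}|\mathcal J_{n-1}(t)|=\sqrt{2/\pi}$
\cite[Sec.~7.21]{Wat44}. For $n\ge2$, the vector $D^{2n-2}1$ lies in $D^n\dom(A^n)$.
Hence the hypothesis on $B$ in Theorem \ref{thm_decay}(c) cannot be replaced by the
commutation of $[A,D]$ with $D$.

\appendix

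%--------------------------------------------------------------------------------------
\section{Commutators and regularity classes}\label{sec_comm}
%--------------------------------------------------------------------------------------

The definitions below agree with those of \cite{RT23}, and the rules are standard
\cite[Ch.~5]{ABG96}. We indicate their proofs to make clear that no invariance of
domains is hidden in them.

Let $A$ be self-adjoint, and set $S(t):=\e^{-itA}S\e^{itA}$ for $S\in\B(\H)$. One
writes $S\in C^k(A)$ when $t\mapsto S(t)$ is $k$ times continuously differentiable in
the strong topology. For $S\in C^1(A)$, the commutator is $[A,S]:=iS'(0)$, which is
bounded by the Banach--Steinhaus theorem.
\begin{enumerate}
\item[(i)] The group law gives $iS'(t)=[A,S](t)$. So $S\in C^{k+1}(A)$ if and only if
$S\in C^1(A)$ and $[A,S]\in C^k(A)$.
\item[(ii)] One has $(ST)(t)=S(t)T(t)$, with factors of constant norm. By the product
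rule, $C^k(A)$ is an algebra, and the Leibniz rule $[A,ST]=[A,S]T+S[A,T]$ holds in
$C^1(A)$.
\item[(iii)] For $S\in C^1(A)$ and $\chi,\psi\in\dom(A)$, differentiation of
$\langle\e^{itA}\chi,S\e^{itA}\psi\rangle$ at $t=0$ gives
$$
\langle\chi,[A,S]\psi\rangle=\langle A\chi,S\psi\rangle-\langle\chi,SA\psi\rangle.
$$
\item[(iv)] If $U\in C^1(A)$ is unitary and $\xi\in\H$, differentiation of the
constant $\|U(t)\xi\|^2$ shows that $\langle[A,U]\xi,U\xi\rangle$ is real. So
$[A,U]U^{-1}$ is self-adjoint. A strong limit of a net of such operators is symmetric
and everywhere defined, hence bounded and self-adjoint by the Hellinger--Toeplitz
theorem.
\end{enumerate}
One more rule is used, in Proposition \ref{prop_noB}(b) only. If $S\in C^k(A)$, with
$k\ge1$, has a bounded inverse, then the identity
$S^{-1}(t)-S^{-1}(s)=S^{-1}(t)\big(S(s)-S(t)\big)S^{-1}(s)$ shows that
$S^{-1}\in C^1(A)$ with $[A,S^{-1}]=-S^{-1}[A,S]S^{-1}$. Repeated use of (i) and (ii)
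then gives $S^{-1}\in C^k(A)$.

%--------------------------------------------------------------------------------------
\end{document}
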